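\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{{\mathrm E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\supp}{supp}

\title{The optimal constant for spectra of edge-independent random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the adjacency matrix of a random graph on $n$ vertices whose
edges are independent and whose expected degrees are at most $\Delta$,
and let $\bar A=\E(A)$. Lu and Peng proved that almost surely
$\|A-\bar A\|\leq(2+o(1))\sqrt\Delta$ if $\Delta\gg\ln^4n$. Later work
relaxed the condition to $\Delta\gg\ln n$, and gave bounds with
unspecified constants for smaller $\Delta$. We prove, with no condition
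on $\Delta$ or on the edge probabilities, that almost surely
$$\|A-\bar A\|\leq(1+o(1))\min_{a>0}\frac{\ln n+a\Delta}{\sqrt{\ln n\cdot\tanh a}}.$$
Whenever $\sqrt{\ln n}\ll\Delta\ll n$, this bound is attained by a
disjoint union of dense random graphs, even as a bound on the
displacement of one eigenvalue. In particular, the best constant at
$\Delta=b\ln n$ is an explicit function of $b$. It exceeds $2$ for every
$b$, in contrast with the Erd\H{o}s--R\'enyi model.
\end{abstract}

\section{Introduction}
Write $\lambda_1(M)\leq\cdots\leq\lambda_n(M)$ for the eigenvalues of a
symmetric matrix $M$, and $\|M\|$ for its spectral norm. How far can the
spectrum of a random graph be from the spectrum of its expectation, if
we know only a bound on the expected degrees? We study this question for
an {\em edge-independent} random graph $G$ on $n$ vertices, in which
each pair $\{i,j\}$ is an edge with its own probability $p_{ij}$,
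independently of the other pairs. Let $A$ be the adjacency matrix, let
$\bar A=(p_{ij})$, and let $\Delta>0$ be an upper bound on the expected
degrees. ``Almost surely'' means with probability tending to $1$ as
$n\to\infty$.

Oliveira \cite{oli} and Chung and Radcliffe \cite{cr} obtained
$\|A-\bar A\|=O(\sqrt{\Delta\ln n})$ for $\Delta\geq C\ln n$. Building on
the trace method of F\"uredi and Koml\'os \cite{fk} and Vu \cite{vu}, Lu
and Peng \cite{lp} proved that almost surely
\begin{equation}\label{eq:lp}
\max_i|\lambda_i(A)-\lambda_i(\bar A)|\leq(2+o(1))\sqrt\Delta
\end{equation}
if $\Delta\gg\ln^4n$. Lata{\l}a, van Handel and Youssef
\cite[Section 4.3]{lvy}, extending work of Bandeira and van Handel
\cite{bvh}, proved
$\|A-\bar A\|\leq(2+\epsilon)\sqrt\Delta+C_\epsilon\sqrt{\ln n}$.
Benaych-Georges, Bordenave and Knowles \cite{bbk} obtained a smaller
error term when $\max p_{ij}$ is small. Thus \eqref{eq:lp} holds for
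$\Delta\gg\ln n$, but these results do not determine the constant when
$\Delta=O(\ln n)$. For the homogeneous graph $G(n,p)$ with $np=b\ln n$,
the constant was found by Alt, Ducatez and Knowles \cite{adk} and by
Tikhomirov and Youssef \cite{ty}. It is governed by the largest degree,
and it equals $2$ once $b>1/(\ln4-1)\approx2.59$.

Brailovskaya and van Handel \cite{brvh} solved a related extremal
problem. Among Gaussian matrices with given bounds on the entry
variances and on their row sums, block-diagonal matrices have the
largest moments. Their proof rests on the Wick formula and does not
give sharp bounds for random graphs. Large deviations of the largest
eigenvalue of dense matrices are studied in \cite{gh,agh,cdg,dgh}.

In this paper we find the best constant over all edge probabilities. For
$t>0$, define
\begin{equation}\label{eq:Phi}
\Phi(t)=\min_{a>0}\frac{t+a}{\sqrt{t\tanh a}}.
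\end{equation}
The logarithmic derivative in $a$ is $1/(t+a)-1/\sinh2a$. Hence the
minimum is attained at the unique $a=a_t$ with $\sinh2a-a=t$, and
\begin{equation}\label{eq:Phi2}
\Phi(t)=2\cosh a_t\,\sqrt{\frac{t+a_t}{2t}}.
\end{equation}
The function $\Phi$ is continuous, and $\Phi(t)>2$ because
$(t+a)^2\geq4ta>4t\tanh a$. Moreover $\Phi(1)\approx2.18$, and
$$\Phi(t)=2+\frac{t^2}{3}+O(t^4)\quad(t\to0),\qquad
\Phi(t)=(1+o(1))\sqrt t\quad(t\to\infty).$$

\begin{theorem}\label{thm:1}
Let $\Delta=\Delta(n)>0$ be arbitrary. For every edge-independent random
graph with expected degrees at most $\Delta$, almost surely
$$\max_i|\lambda_i(A)-\lambda_i(\bar A)|\leq\|A-\bar A\|
\leq(1+o(1))\,\Phi\!\left(\frac{\ln n}{\Delta}\right)\sqrt\Delta.$$
\end{theorem}

The function $\Phi$ cannot be lowered at any point.

\begin{theorem}\label{thm:2}
If $\sqrt{\ln n}\ll\Delta\ll n$, then there is an edge-independent random
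graph with expected degrees at most $\Delta$ for which almost surely
$$\lambda_1(\bar A)-\lambda_1(A)\geq
(1-o(1))\,\Phi\!\left(\frac{\ln n}{\Delta}\right)\sqrt\Delta.$$
\end{theorem}

When $\ln n/\Delta\to t\in(0,\infty)$, the extremal graph is a disjoint
union of copies of $G(\lfloor\Delta/p\rfloor,p)$ with
$p\to(t-a_t)/(2t)$. For $\Delta=O(\sqrt{\ln n})$, Theorem \ref{thm:1}
still holds, but we do not claim that it is sharp. Together, the two
theorems give the exact range of the bound of Lu and Peng.

\begin{corollary}
Suppose $\Delta\gg\sqrt{\ln n}$. Then \eqref{eq:lp} holds almost surely
for all edge-independent random graphs with expected degrees at most
$\Delta$ if and only if $\Delta\gg\ln n$. If $\Delta=b\ln n$, the best
constant in place of $2$ is $\Phi(1/b)$. If $\Delta\ll\ln n$, the best
bound is $(1+o(1))\sqrt{\ln n}$.
\end{corollary}

As an application, let $G_p$ be the bond percolation of a host graph $G$
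with maximum degree $D$. For all $p>0$ and $D\geq1$, almost surely
$$\|A(G_p)-pA(G)\|\leq(1+o(1))\,\Phi\!\left(\frac{\ln n}{pD}\right)\sqrt{pD}.$$
The extremal graphs are percolated unions of cliques, so in the range of
Theorem \ref{thm:2} this is the best bound in terms of $n$ and $pD$.

We bound the quadratic form of $A-\bar A$ directly. Section 2 contains
four analytic lemmas. They produce the function $\Phi$, and they show
that neither unequal probabilities nor vertices of large degree can do
better than dense blocks. In Section 3 we use them to prove a sharp tail
bound on a fixed set of vertices. Theorem \ref{thm:1} is deduced in
Section 4, and Theorem \ref{thm:2} is proved in Section 5.

\section{Lemmas for the constant $\Phi(t)$}
Throughout, $\xi,\xi_1,\xi_2,\ldots$ are standard Gaussian variables,
independent of each other and of everything else. In this section, the
$X_i$ are finitely many independent indicator variables with means
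$p_i$, and
$$h=\sum_iu_i(X_i-p_i)$$
for real numbers $u_i$. Hoeffding's lemma states that
$\E e^{xh}\leq\exp(x^2\sum u_i^2/8)$ for all real $x$.

\begin{lemma}\label{l:square}
If $\sum u_i^2\leq1$ and $0\leq y<2$, then
$$\left(\E e^{yh^2}\right)^2\leq1+\frac{2y\Var(h)}{1-y/2}.$$
\end{lemma}
{\bf Proof:} Let $M(y)=\E e^{yh^2}$, $f(x)=xe^{yx^2}$ and
$h_i=h-u_i(X_i-p_i)$. We have $M'(y)=\sum u_i\E[(X_i-p_i)f(h)]$.
Averaging the $i$-th term over $X_i$ gives
$$M'(y)=\sum_iu_i^2p_i(1-p_i)K_i,\qquad
K_i=\int_{-p_i}^{1-p_i}\E f'(h_i+u_ix)\,dx.$$
Fix $i$. Both $e^{yx^2}=\E e^{\sqrt{2y}\,\xi x}$ and
$f'(x)=\E\,\xi^2e^{\sqrt{2y}\,\xi x}$ are positive mixtures of
exponentials. By Hoeffding's lemma, $M$ and $K_i$ can only increase if
$h_i$ is replaced by $Z=\frac12\sqrt{1-u_i^2}\,\xi$. With
$d=1-y(1-u_i^2)/2$, we have
$$\E e^{y(Z+x)^2}=d^{-1/2}e^{yx^2/d},\qquad \E f(Z+x)=d^{-3/2}xe^{yx^2/d}.$$
Put $z=yu_i^2/(2d)<1$, $E_1=e^{2z(1-p_i)^2}$ and $E_0=e^{2zp_i^2}$. We get
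$$M\leq d^{-1/2}\big(p_iE_1+(1-p_i)E_0\big),\qquad
K_i\leq d^{-3/2}\big((1-p_i)E_1+p_iE_0\big).$$
The two brackets add up to $E_0+E_1$. This sum is convex in $p_i$, so it
is at most $1+e^{2z}\leq2/(1-z)$. Therefore
$MK_i\leq d^{-2}(1-z)^{-2}=(1-y/2)^{-2}$. It follows that
$(M^2)'\leq2\Var(h)(1-y/2)^{-2}$, and we integrate from $0$ to $y$.
\hfill$\square$

\medskip
Let $0<H<1$ and $0<\alpha<2/H$. Later, $H$ will bound the squared norm
of the large coordinates of a vector, and $\alpha$ will act as a
Lagrange multiplier for the degree constraint. Define
\begin{equation}\label{eq:UV}
\tau=\frac{\alpha H}{2},\quad U=\alpha+\frac{2\tau^2}{1-\tau},\quad
V(\sigma,q)=\Big(\sigma+\frac H2\Big)\coth(\alpha q+\artanh\tau).
\end{equation}
Note that $V(\sigma,q)>\sigma+H/2$ for $\sigma,q\geq0$, and that
$V(0,0)=1/\alpha$.

\begin{lemma}\label{l:site}
Suppose $\sum u_i^2\leq H$ and $0\leq\sigma\leq q$. With
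$q'=\sum u_i^2p_i$, we have
$$\ln\E\exp\left(\frac{(h+\sqrt\sigma\,\xi)^2}{V(\sigma,q)+\sigma}\right)
\leq\alpha q+\frac{\alpha q'}{1-\tau}.$$
\end{lemma}
{\bf Proof:} Put $x=\alpha q+\artanh\tau$ and
$d_\pm=\alpha(V(\sigma,q)\pm\sigma)$. Then
$d_\pm\pm\tau=(\alpha\sigma+\tau)(\coth x\pm1)$. Also
$$\sqrt{1-\tau^2}\,\sinh x=\sinh\alpha q+\tau\cosh\alpha q\geq\alpha\sigma+\tau.$$
Hence
$$\frac{d_++\tau}{d_--\tau}=e^{2\alpha q}\,\frac{1+\tau}{1-\tau},\qquad
(d_++\tau)(d_--\tau)\leq1-\tau^2.$$
The second relation gives
$$\frac{d_+}{d_++\tau}\leq1-\frac{\tau(d_--\tau)}{1-\tau^2}
=\frac{1-\tau d_-}{1-\tau^2}.$$
Let $\omega=1-2q'/H$. By the Cauchy--Schwarz inequality,
$\Var(h)\leq q'-q'^2/H=H(1-\omega^2)/4$. Integrate out $\xi$, and apply
Lemma \ref{l:square} to $h/\sqrt H$ with $y=2\tau/d_-<2$. The square of
the expectation in the lemma is
\begin{align*}
\frac{d_+}{d_-}\left(\E e^{\alpha h^2/d_-}\right)^2
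&\leq\frac{d_+}{d_--\tau}\Big(1-\frac{\tau\omega^2}{d_-}\Big)\\
&\leq e^{2\alpha q}\,\frac{(1-\tau d_-)(1-\tau\omega^2/d_-)}{(1-\tau)^2}
\leq e^{2\alpha q}\left(\frac{1-\tau\omega}{1-\tau}\right)^2.
\end{align*}
The last step uses $d_-+\omega^2/d_-\geq2\omega$. Since
$\frac{1-\tau\omega}{1-\tau}=1+\frac{\alpha q'}{1-\tau}$, the lemma
follows. \hfill$\square$

\medskip
For the next two lemmas, let $\mu_j\geq0$ be weights on a finite set
with $\sum\mu_j=1-H$, and let $(\hat p_{ij})$ be a symmetric matrix with
entries in $[0,1]$. Define
\begin{equation}\label{eq:hat}
\hat q_j=\sum_i\mu_i\hat p_{ij},\quad
\hat\sigma_j=\sum_i\mu_i\hat p_{ij}(1-\hat p_{ij}),\quad
\bar V=\sum_j\mu_jV(\hat\sigma_j,\hat q_j).
\end{equation}
Let $\kappa_0^2=\sum\mu_j\hat q_j^2/(1-H)$ with $\kappa_0\geq0$, and let
$\kappa=\kappa_0+H/2$. Then $H/2\leq\kappa\leq1$.

\begin{lemma}\label{l:average}
With $a=\alpha\kappa-\tau+\artanh\tau$, we have
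$$\bar V\leq\Big(\kappa(1-\kappa)-\frac{H^2}{4}\Big)\coth a.$$
\end{lemma}
{\bf Proof:} Put $x_j=\alpha\hat q_j+\artanh\tau$ and
$c=\artanh\tau-\tau\geq0$. By Minkowski's inequality, the quadratic mean
of the $x_j$ with weights $\mu_j/(1-H)$ is at most $a$. So is their
arithmetic mean. The function
$x\coth x=1+\sum_{k\geq1}2x^2/(x^2+\pi^2k^2)$ is increasing and concave
in $x^2$, and $\coth x$ is decreasing and convex. Since
$\alpha(\hat q_j+H/2)=x_j-c$, Jensen's inequality gives
$$\sum_j\mu_j\Big(\hat q_j+\frac H2\Big)\coth x_j
\leq(1-H)\frac{a-c}{\alpha}\coth a=(1-H)\kappa\coth a.$$
Next we use the symmetry of $\hat p$, the Cauchy--Schwarz inequality and
the concavity of $\tanh$:
$$\sum_j\mu_j(\hat q_j-\hat\sigma_j)\coth x_j
=\sum_i\mu_i\sum_j\frac{\mu_j\hat p_{ij}^2}{\tanh x_j}
\geq\frac{\sum_i\mu_i\hat q_i^2}{\sum_j\mu_j\tanh x_j}
\geq\kappa_0^2\coth a.$$
Subtract, and note that $(1-H)\kappa-\kappa_0^2=\kappa(1-\kappa)-H^2/4$.
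\hfill$\square$

\begin{lemma}\label{l:alpha}
For each $t>0$ there is $c_t>0$ with the following property. For all
$H$, $\mu$ and $\hat p$, some $\alpha\in[c_t,2/H)$ satisfies
$$U\leq\alpha+t\qquad\mbox{and}\qquad4(t+U)\bar V\leq\Phi(t)^2.$$
\end{lemma}
{\bf Proof:} Write $x=\alpha\kappa\geq\tau$, so that
$a=x-\tau+\artanh\tau\geq x$. Increase $\alpha$ from $0$ until one of the
inequalities
$$a\leq a_t,\qquad2x^2\leq t(1-\tau)$$
becomes an equality. This happens before $\tau=1$. It happens at some
$\alpha\geq c_t$, since $\tau\leq x\leq\alpha$. Let
$r=\tau/x=H/(2\kappa)\leq1$ and $y=\kappa(1+r^2)$. Then
$U\leq\alpha+r^2t$ and $\kappa(1-\kappa)-H^2/4=\kappa(1-y)$. By Lemma
\ref{l:average},
\begin{equation}\label{eq:target}
4(t+U)\bar V\leq4(1-y)(ty+x)\coth a\leq\frac{(t+x)^2}{t\tanh a}.
\end{equation}
If $a=a_t$, the right side is at most $\Phi(t)^2$, because $x\leq a$.

Otherwise $(\tau,x)$ lies on the curve $x=\sqrt{t(1-\tau)/2}$, and
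$a<a_t$. Move along this curve by decreasing $\tau$, with
$a=x-\tau+\artanh\tau$ as before. The inequality $x\geq\tau$ is
preserved. At $\tau=0$ we have $a=\sqrt{t/2}\geq a_t$, since
$t\geq a_t+\frac43a_t^3\geq2a_t^2$. So we meet a point where $a=a_t$. It
is therefore enough to show that the right side of \eqref{eq:target} is
non-increasing in $\tau$ along the curve, as long as $x\geq\tau$.

We have $x'=-x/(2(1-\tau))$ and $a'=x'+\tau^2/(1-\tau^2)$. Half the
logarithmic derivative of the right side of \eqref{eq:target} is
$$\frac{x'}{t+x}-\frac{a'}{\sinh2a}
=-\frac{1}{2(2x+1-\tau)}+\frac{(1+\tau)x-2\tau^2}{2(1-\tau^2)\sinh2a}.$$
Put $z=x-\tau\geq0$, so that $a=z+\artanh\tau$. The derivative is
non-positive if and only if
$$(1+\tau^2)\sinh2z+2\tau\cosh2z\geq(2z+1+\tau)\big((1+\tau)z+\tau-\tau^2\big).$$
Use $\sinh2z\geq2z+\frac43z^3$ and $\cosh2z\geq1+2z^2$. The left side
minus the right side is at least
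$$z\Big(1-2z+\frac43z^2\Big)+\tau(1-4z+2z^2)+3\tau^2z
\geq z\Big(\frac14-\frac32\tau+3\tau^2\Big)\geq0.$$
This proves the lemma. \hfill$\square$

\section{Spectral bound on a fixed set of vertices}
In this section we assume, for a constant $\eta\in(0,1)$, that
\begin{equation}\label{eq:eta}
p_{ii}=0,\qquad p_{ij}\in\{0\}\cup[\eta,1],\qquad\sum_jp_{ij}\leq\Delta.
\end{equation}
The pairs with $p_{ij}>0$ form a graph $\Gamma$ of maximum degree at most
$\Delta/\eta$. Write
$$P=(p_{ij}),\qquad S=\big(p_{ij}(1-p_{ij})\big),\qquad B=A-P,\qquad Q=\ln^5\Delta.$$
Squares, products and minima of vectors are taken coordinatewise, and
$\|v\|$ is the Euclidean norm. Asymptotic notation refers to
$\Delta\to\infty$. The implied constants depend only on the parameters
declared to be fixed. In particular, they do not depend on $n$.

\begin{theorem}\label{thm:3}
Fix $t,\epsilon,K>0$ and $\eta$. Assume \eqref{eq:eta}, with $\Delta$
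sufficiently large. Let $m\geq1$, and let $R$ be a set of at most $me^Q$
vertices. With probability at least $1-e^{-t\Delta}$, either
$\|B\|>K\sqrt\Delta$ or
$$\ip{v}{Bv}\leq(\Phi(t)+\epsilon)\sqrt\Delta$$
for all unit vectors $v$ supported on $R$ with $\|v\|_\infty^2\leq1/m$.
The same holds for $-B$.
\end{theorem}

We first replace a quadratic form by a sum over vertices. The proof
combines Lindeberg's method, as in \cite{chat}, with a Slepian-type
interpolation. The comparison process is adapted from van Handel
\cite{vh}.

\begin{lemma}\label{l:compare}
Let $N\geq1$, $\gamma>0$, and let $W$ be a set of vertices. Let $u$ be a
vector vanishing on $W$, and let $\sigma$ be a non-negative vector. Let
$\K$ be a finite non-empty set of vectors $w$ supported on $W$, each with
$$\|w\|\leq1,\qquad\|w\|_\infty^2\leq1/N,\qquad
\|Sw^2-\sigma\|=O(\Delta^{3/4}N^{-1/2}).$$
Suppose that $|W|$, $\ln|\K|$ and $\gamma\sqrt\Delta$ are at most
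$NQ^{O(1)}$. Put $f_j=(Bu)_j+\sqrt{\sigma_j}\,\xi_j$. Then, for large
$\Delta$ and any $\nu_j>0$,
\begin{multline*}
\ln\E\exp\max_{w\in\K}\Big(\gamma\ip{w}{Bw}+2\gamma\ip{w}{Bu}
-\gamma^2\sum_{j\in W}(\nu_j-\sigma_j)w_j^2\Big)\\
\leq\sum_{j\in W}\ln\E\exp\max_{|x|\leq2\gamma/\sqrt N}
\Big(xf_j-\frac{\nu_jx^2}{4}\Big)+N\Delta^{-1/9}.
\end{multline*}
\end{lemma}
{\bf Proof:} The variables $(Bu)_j$, $j\in W$, are independent of each
other and of the edges inside $W$. Condition on them, and let
$\varphi(w)=2\gamma\ip{w}{Bu}-\gamma^2\sum(\nu_j-\sigma_j)w_j^2$. With
$\ell=\Delta^{1/8}$, define
$$F(x)=\Big(\sum_{w\in\K}e^{\ell(x_w+\varphi(w))}\Big)^{1/\ell}.$$
Then $0\leq\ln F(x)-\max_w(x_w+\varphi(w))\leq\ell^{-1}\ln|\K|$.

Consider $F((\gamma\ip{w}{Bw})_w)$ as a function $\psi(b)$ of the entry
$b$ of one edge. Each $\gamma\ip{w}{Bw}$ is affine in $b$, with slope at
most $2\gamma/N\leq1$ in absolute value. So $\psi$ is convex, and
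$|\psi'''(b)|=O(\ell^2(\gamma/N)^3)e^{|b|}\psi(0)$. By Jensen's
inequality, $\psi(0)\leq\E\psi(b)$ for any centered $b$. By Taylor's
formula, replacing $b$ by a centered Gaussian of the same variance
changes $\ln\E F$ by $O(\ell^2(\gamma/N)^3)$. There are at most
$|W|\Delta/\eta$ edges of $\Gamma$ inside $W$. Hence replacing $B$ by the
corresponding Gaussian matrix $B'$ changes $\ln\E F$ by at most
$NQ^{O(1)}\Delta^{-1/4}$.

Let $\theta=\Delta^{3/4}/N$. For $w,w',w''\in\K$ we have
$\|ww'\|\leq N^{-1/2}$, so
$\ip{ww'}{Sw''^2}=\ip{ww'}{\sigma}+O(\theta)$. Since $S$ is symmetric,
there is a single number $s_0\geq0$ such that all $\ip{w^2}{Sw'^2}$ and
all $\ip{w^2}{\sigma}$ equal $s_0+O(\theta)$. Define
$$X_w=\gamma\ip{w}{B'w}+\gamma\sqrt{2s_0}\,\xi,\qquad
Y_w=2\gamma\sum_j\sqrt{\sigma_j}\,\xi_jw_j.$$
With $z=(w-w')^2/2$, we get
\begin{align*}
\Cov(X_w,X_{w'})-\Cov(Y_w,Y_{w'})
&=2\gamma^2\big(\ip{ww'}{S(ww')}+s_0-2\ip{ww'}{\sigma}\big)\\
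&=2\gamma^2\ip{z}{Sz}+O(\gamma^2\theta).
\end{align*}
Here $\ip{z}{Sz}\geq0$, as $z$ and $S$ have non-negative entries, and
$z=0$ if $w=w'$. Moreover,
$$\partial_w\partial_{w'}F=F\cdot\big(\ell\pi_w1_{w=w'}-(\ell-1)\pi_w\pi_{w'}\big),$$
where $\pi=\nabla\ln F$ is a probability vector. Gaussian integration by
parts shows that the derivative of $\ln\E F(\sqrt yX+\sqrt{1-y}\,Y)$ in
$y\in(0,1)$ is at most
$O(\ell\gamma^2\theta)\leq NQ^{O(1)}\Delta^{-1/8}$. The term
$\gamma\sqrt{2s_0}\,\xi$ contributes exactly $\gamma^2s_0$ to
$\ln\E F(X)$. Altogether,
\begin{multline*}
\ln\E\exp\max_w\big(\gamma\ip{w}{Bw}+\varphi(w)\big)\\
\leq\ln\E\exp\max_w\big(Y_w-\gamma^2\ip{w^2}{\sigma}+\varphi(w)\big)+N\Delta^{-1/9}.
\end{multline*}
The last bracket equals $\sum_j(x_jf_j-\nu_jx_j^2/4)$ with
$x_j=2\gamma w_j$. Maximize each term separately, exponentiate, and
average over $Bu$. \hfill$\square$

\medskip\noindent
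{\bf Proof of Theorem \ref{thm:3}:} All the estimates below are
unchanged if $B$ is replaced by $-B$. We restrict $P$, $S$ and $B$ to
$R$.

\medskip\noindent
{\em Step 1: Standard vectors.} Fix a small $\delta>0$, and let
$J=\lceil1/\delta\rceil$ and $g=Q^{12}$. For $s\in\{1,\ldots,J\}$ and
$k\geq0$, put $N_k=\Delta g^{kJ+1-s}$. Then
$$\Delta Q^{-O(1)}\leq N_0\leq\Delta,\qquad N_1\geq g\Delta,\qquad
N_{k+1}=N_kQ^{O(1)}.$$
We call a coordinate $v_i$
\begin{itemize}
\item {\em large} if $v_i^2>g^{1-s}$;
\item {\em middle} if $g/N_0<v_i^2\leq g^{-s}$;
\item {\em of level $k$} if $g/N_{k+1}<v_i^2\leq1/N_k$.
\end{itemize}
A vector $v$ is {\em standard} (for $s$) if $\|v\|^2\leq1-2\delta$, every
non-zero coordinate is of one of these kinds, and every non-zero $v_i^2$
is an integer power of $1-1/\Delta$ lying in $[\delta/|R|,1/m]$.

Take a unit vector as in the theorem. Multiply it by $\sqrt{1-2\delta}$,
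round the squared coordinates down to powers of $1-1/\Delta$, and delete
those below $\delta/|R|$. The ranges omitted from the above list for
different values of $s$ are disjoint. So for some $s$ they carry squared
norm at most $\delta$, and we delete those coordinates too. The result
is a standard vector at distance $O(\sqrt\delta)$ from the original one,
with an absolute implied constant. We choose $\delta$ small in terms of
$\epsilon$ and $K$. It is then enough to prove the following for each
$s$: outside an event of probability $o(e^{-t\Delta})$, if
$\|B\|\leq K\sqrt\Delta$ then
\begin{equation}\label{eq:goal}
\ip{v}{Bv}\leq(\Phi(t)+o(1))\sqrt\Delta\quad\mbox{for all standard }v.
\end{equation}

Only $O(Q)$ levels meet $[\delta/|R|,1/m]$, and they satisfy
$N_k\geq mQ^{-O(1)}$. From now on, $k$ ranges over these levels and $0$.
Split $v=v^L+v^M+\sum_kv^{(k)}$ into its large, middle and level $k$
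parts, and put
$$u^{(k)}=v^L+v^M+\sum_{l<k}v^{(l)}.$$
The vector $u^{(k)}$ has at most $N_k/g$ non-zero coordinates, each with
$O(Q\Delta)$ possible values. It is zero unless $N_k/g>m$, in which case
$|R|\leq e^QN_k/g$. Therefore
\begin{equation}\label{eq:count}
u^{(k)}\mbox{ takes at most }\exp(O(N_k/Q^{11}))\mbox{ values.}
\end{equation}

\medskip\noindent
{\em Step 2: Parameters.} Given a standard $v$, put
$H=\delta+\|v^L\|^2\in[\delta,1-\delta]$. Take as index set the support
of $v^M+v^{(0)}$, with $\mu_j=v_j^2$, together with one extra point
$\infty$ that carries the rest of the total weight $1-H$. Then
$\mu_\infty\geq\sum_{k\geq1}\|v^{(k)}\|^2$. Let $\hat p_{ij}=1/2$ if $i$
and $j$ are both middle (possibly equal), $\hat p_{ij}=0$ if one of them
is $\infty$, and $\hat p_{ij}=p_{ij}$ otherwise. In the notation
\eqref{eq:hat},
\begin{equation}\label{eq:V0}
\bar V=\bar V_0+\mu_\infty/\alpha,\qquad\mbox{where }
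\bar V_0=\sum_{j\neq\infty}v_j^2V(\hat\sigma_j,\hat q_j).
\end{equation}
Take $\alpha$ from Lemma \ref{l:alpha} and round it down to a multiple of
$1/\Delta$. Since $\tau$ is bounded away from $0$ and
$$\coth(\alpha q+\artanh\tau)=\frac{1+\tau\tanh\alpha q}{\tau+\tanh\alpha q},$$
the function $V$ is $O(1)$ and $O(1)$-Lipschitz in $(\alpha,\sigma,q)$
for $\sigma,q\in[0,2]$. Rounding does not increase $U$. Hence
$4(t+U)\bar V\leq\Phi(t)^2+o(1)$. Define
$$\beta=\frac{2(t+U)}{\Phi(t)}\sqrt\Delta.$$
Both $\alpha$ and $\beta/\sqrt\Delta$ lie between positive constants.

\medskip\noindent
{\em Step 3: Types.} We use Maurey's sampling argument \cite{pis}. Let
$w$ be a standard vector whose non-zero coordinates are all of level
$k$. Draw $r=\lceil N_k/\sqrt\Delta\rceil$ independent vectors, each equal
to the basis vector $e_i$ with probability $w_i^2$, and to $0$ with the
remaining probability. Let $\rho$ be their average. The columns of $P$
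and $S$ have squared norm at most $\Delta$, so
$$\E\|P(\rho-w^2)\|^2+\E\|S(\rho-w^2)\|^2\leq2\Delta/r.$$
Assign to $w$ an outcome $\rho$ that achieves this bound. Among the
vectors $w$ assigned the same $\rho$, choose one representative $w^*$.
Then
\begin{equation}\label{eq:rep}
\|P(w^2-w^{*2})\|+\|S(w^2-w^{*2})\|=O(\Delta^{3/4}N_k^{-1/2}).
\end{equation}
Unless $w=0$ is the only such vector, we have $|R|/r\leq e^{O(Q)}$, and
there are at most $\binom{|R|+r}{r}$ outcomes. In either case there are
at most $\exp(O(QN_k/\sqrt\Delta))$ representatives.

For a standard $v$, define
\begin{align*}
q^{(k)}&=P\big((u^{(k)})^2+(v^{(k)*})^2\big),\\
W_k&=\big\{j\notin\supp u^{(k)}\colon
Q^6\Delta/N_{k+1}<q^{(k)}_j\leq Q^4\Delta/N_k\big\}.
\end{align*}
Let $w^{(k)}$ be the restriction of $v^{(k)}$ to $W_k$, and let
\begin{align*}
\sigma^{(k)}&=\min\big\{S(w^{(k)*})^2,\;P(v^{(k)*})^2\big\},\\
T_k&=\ip{w^{(k)}}{Bw^{(k)}}+2\ip{w^{(k)}}{Bu^{(k)}}.
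\end{align*}
We have $\sum_jq_j^{(k)}\leq2\Delta$ and
$S(w^{(k)})^2\leq P(v^{(k)})^2$. Together with \eqref{eq:rep}, these give
\begin{equation}\label{eq:W}
|W_k|\leq2N_{k+1}/Q^6,\qquad
\|S(w^{(k)})^2-\sigma^{(k)}\|=O(\Delta^{3/4}N_k^{-1/2}).
\end{equation}
The {\em $k$-type} of $v$ is $(u^{(k)},v^{(k)*},w^{(k)*},\alpha)$. It
determines $H$, $\beta$, $q^{(k)}$, $W_k$ and $\sigma^{(k)}$. By
\eqref{eq:count}, there are at most $\exp(O(N_k/Q^{11}))$ $k$-types. Fix
one, and let $\K$ be the set of all $w^{(k)}$ that arise from it. By
\eqref{eq:count} for $k+1$ and by \eqref{eq:W}, Lemma \ref{l:compare}
applies to $\K$ with $N=N_k$, $W=W_k$, $u=u^{(k)}$ and
$\sigma=\sigma^{(k)}$.

We claim that
\begin{equation}\label{eq:budget}
\sum_k\sum_{j\in W_k}q_j^{(k)}\leq(1+o(1))\Delta.
\end{equation}
By \eqref{eq:rep}, \eqref{eq:W} and the Cauchy--Schwarz inequality,
replacing each $q^{(k)}$ by $P(u^{(k+1)})^2$ changes the sum by at most
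$\Delta^{3/4}Q^{O(1)}$. After this replacement, the terms in which $k$ is
the last level with $j\in W_k$ add up to at most
$\sum_j(Pv^2)_j\leq\Delta$. In any other term, $j\in W_l$ for some $l>k$,
so $(P(u^{(k+1)})^2)_j\leq q_j^{(l)}\leq Q^4\Delta/N_{k+1}$. These terms
contribute at most $2\Delta/Q^2$ for each $k$. This proves
\eqref{eq:budget}.

\medskip\noindent
{\em Step 4: Negligible terms.} We show that, outside an event of
probability $o(e^{-t\Delta})$, if $\|B\|\leq K\sqrt\Delta$ then all
standard $v$ satisfy
\begin{equation}\label{eq:split}
\ip{v}{Bv}\leq\ip{v^M}{Bv^M}+\sum_kT_k+o(\sqrt\Delta).
\end{equation}
If $v_i$ is large and $v_j$ is large or middle, then
$|v_iv_j|\leq\sqrt{\Delta/g}\,v_i^2v_j^2$. So these pairs contribute
$o(\sqrt\Delta)$.

Fix $k$, write $u=u^{(k)}$ and $w=w^{(k)}$, and split $v^{(k)}=w+y+z$.
Here $y$ is supported where $q^{(k)}_j>Q^4\Delta/N_k$, and $z$ is
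supported where $q^{(k)}_j\leq Q^6\Delta/N_{k+1}$. The vector $y$ has at
most $2N_k/Q^4$ non-zero coordinates, so $\|y\|^2\leq2/Q^4$. Thus
$$\ip{u^{(k+1)}}{Bu^{(k+1)}}-\ip{u}{Bu}
=T_k+\ip{z}{B(2u+2w+z)}+O(\sqrt\Delta/Q^2).$$
The middle term on the right is a linear form in the entries of $B$ on
the edges of $\Gamma$, and its coefficients are determined by
$u^{(k+1)}$. By \eqref{eq:rep}, the sum of their squares is at most
$$\frac4\eta\ip{z^2}{P(u^{(k+1)})^2}
=O\Big(\frac{Q^6\Delta}{N_{k+1}}+\frac{\Delta^{3/4}}{N_k}\Big)
=O\Big(\frac{Q^6\Delta}{N_{k+1}}\Big).$$
By Hoeffding's inequality, this term exceeds $\sqrt\Delta/Q^2$ with
probability at most $\exp(-cN_{k+1}/Q^{10})$, where $c>0$ is a constant.
Take a union bound using \eqref{eq:count}, and recall that
$N_{k+1}\geq Q^{12}\Delta$. Summing over the $O(Q)$ levels gives
\eqref{eq:split}.

\medskip\noindent
{\em Step 5: Levels $k\geq1$.} Fix a $k$-type. Apply Lemma
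\ref{l:compare} with $\gamma=N_k/(Q^5\sqrt\Delta)$ and
$\nu_j=\nu=\beta/(\alpha\gamma)$. For $j\in W_k$ we have
$q_j^{(k)}/\nu=O(1/Q)$ and $\E f_j^2\leq q_j^{(k)}$. By Hoeffding's lemma
and \eqref{eq:eta}, $\E e^{xf_j}\leq\exp(x^2q_j^{(k)}/(2\eta))$ for all
$x$. Hence $\E f_j^{2l}\leq l!\,(O(q_j^{(k)}))^l$, and expanding the
exponential gives
$$\ln\E\exp\max_x\Big(xf_j-\frac{\nu x^2}{4}\Big)=\ln\E e^{f_j^2/\nu}
\leq(1+o(1))\frac{q_j^{(k)}}{\nu}.$$
By Markov's inequality, the maximum in Lemma \ref{l:compare} exceeds the
logarithm of its exponential moment by $N_k/Q^7$ with probability at
most $\exp(-N_k/Q^7)$. Since $N_k\geq Q^{12}\Delta$, these probabilities
add up to $o(e^{-t\Delta})$ over all types and all $k\geq1$. Multiply by
$\beta/\gamma$. Outside the exceptional event, all standard $v$ and all
$k\geq1$ satisfy
\begin{equation}\label{eq:fine}
\beta T_k\leq\frac{\beta^2}{\alpha}\|v^{(k)}\|^2
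+(1+o(1))\alpha\sum_{j\in W_k}q_j^{(k)}+O(\Delta/Q^2).
\end{equation}

\medskip\noindent
{\em Step 6: Level $0$.} Fix a $0$-type, and put
$$\tilde\sigma=\sigma^{(0)}+S(v^M)^2,\qquad q'=P(v^L)^2,\qquad
\tilde q=q^{(0)}-q'.$$
Then $\tilde\sigma\leq\tilde q$. Apply Lemma \ref{l:compare} with
$$\gamma=\beta,\qquad
\nu_j=(1+1/Q)\big(V(\tilde\sigma_j,\tilde q_j)+\tilde\sigma_j\big)\geq\delta/2.$$
Let $x_0=2\beta/\sqrt{N_0}=O(g^{(s-1)/2})$, and let $\zeta$ be an
independent centered Gaussian with variance $2/\nu_j$. For every real
$f$,
\begin{equation}\label{eq:mix}
\Pr(|\zeta|\leq Q)\,\exp\max_{|x|\leq x_0}\Big(xf-\frac{\nu_jx^2}{4}\Big)
\leq\E\big[e^{\zeta f}1_{|\zeta|\leq x_0+Q}\big].
\end{equation}
To see this, integrate only over the interval of radius $Q$ around the
maximizer, pair opposite points, and use $\cosh\geq1$.

If $|x|\leq x_0+Q$ and $v_i$ is middle, then $|xv_i|=O(Q^{-5})$. A
centered variable $b$ with $|b|\leq1$ satisfies
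$\ln\E e^{yb}\leq(e^{|y|}-1-|y|)\Var(b)$. So for these $x$,
$$\E e^{xf_j}\leq e^{(1+1/Q)\tilde\sigma_jx^2/2}\,\E e^{x(Bv^L)_j}.$$
Insert this in \eqref{eq:mix}, and then drop the indicator. With
$h_j=(Bv^L)_j/\sqrt{1+1/Q}$, we obtain
$$\Pr(|\zeta|\leq Q)\;\E\exp\max_{|x|\leq x_0}\Big(xf_j-\frac{\nu_jx^2}{4}\Big)
\leq\E\exp\left(\frac{(h_j+\sqrt{\tilde\sigma_j}\,\xi)^2}
{V(\tilde\sigma_j,\tilde q_j)+\tilde\sigma_j}\right).$$
By Lemma \ref{l:site}, the logarithm of the right side is at most
$$\alpha\tilde q_j+\frac{\alpha q'_j}{1-\tau}
=\alpha q_j^{(0)}+\frac{\alpha\tau}{1-\tau}q'_j.$$
We have $\sum_jq'_j\leq H\Delta$ and $\alpha\tau H/(1-\tau)=U-\alpha$.
Also $\Pr(|\zeta|>Q)\leq2e^{-\delta Q^2/8}$ and
$|W_0|\leq\Delta Q^{O(1)}$. Hence the right side in Lemma
\ref{l:compare} is at most
$\alpha\sum_{j\in W_0}q_j^{(0)}+(U-\alpha+o(1))\Delta$.

The edges between middle coordinates are independent of those used so
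far in this step, and Hoeffding's lemma gives
$\ln\E e^{\beta\ip{v^M}{Bv^M}}\leq\beta^2\|v^M\|^4/4$. There are
$e^{o(\Delta)}$ $0$-types. By Markov's inequality, outside an event of
probability $o(e^{-t\Delta})$, all standard $v$ satisfy
\begin{equation}\label{eq:zero}
\beta\big(\ip{v^M}{Bv^M}+T_0\big)
\leq\beta^2\Xi+\alpha\sum_{j\in W_0}q_j^{(0)}+(t+U-\alpha+o(1))\Delta,
\end{equation}
where, with $w=w^{(0)}$,
$$\Xi=\frac{\|v^M\|^4}{4}+\ip{w^2}{S(v^M)^2}
+\sum_jw_j^2V(\tilde\sigma_j,\tilde q_j).$$
The first two terms of $\Xi$ add up to at most
$\sum_{j\ {\rm middle}}v_j^2\hat\sigma_j$, and
$\hat\sigma_j\leq V(\hat\sigma_j,\hat q_j)$. In the last term, replace
$\tilde q$ by $P((v^M)^2+(v^{(0)})^2)$ and $\tilde\sigma$ by
$S((v^M)^2+w^2)$. By \eqref{eq:rep}, \eqref{eq:W} and the Lipschitz
property of $V$, the error is $O(\Delta^{3/4}/N_0)=o(1)$. On the support
of $w$, the first new vector equals $\hat q$ and the second is at most
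$\hat\sigma$. Since $V$ is increasing in $\sigma$, we conclude that
$\Xi\leq\bar V_0+o(1)$.

\medskip
Finally, combine \eqref{eq:split}, \eqref{eq:fine} and \eqref{eq:zero},
using \eqref{eq:V0} and \eqref{eq:budget}. We get
$$\ip{v}{Bv}\leq\beta\bar V+\frac{(t+U)\Delta}{\beta}+o(\sqrt\Delta).$$
By Step 2, each of the first two terms is at most
$(\Phi(t)/2+o(1))\sqrt\Delta$. This proves \eqref{eq:goal}, and hence
Theorem \ref{thm:3}. \hfill$\square$

\section{Proof of Theorem \ref{thm:1}}
We need two known inequalities.

\begin{theorem}[{\cite[Corollary 3.12 and Remark 3.13]{bvh}}]\label{thm:bvh}
There is an absolute constant $c>0$ with the following property. Let $X$
be a symmetric $n\times n$ matrix whose entries on and above the
diagonal are independent, centered, and at most $b$ in absolute value.
If $\sum_j\Var(X_{ij})\leq\sigma^2$ for all $i$, then
$\Pr(\|X\|>4\sigma+bx)\leq ne^{-cx^2}$ for $x\geq0$.
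\end{theorem}

\begin{theorem}[Talagrand \cite{tal}]\label{thm:tal}
A convex $L$-Lipschitz function of independent $[0,1]$-valued variables
exceeds its median by $x>0$ with probability at most $4e^{-x^2/(4L^2)}$.
\end{theorem}

The next lemma is deterministic. It reduces the top eigenvector to a
vector covered by Theorem \ref{thm:3}, with few choices for the set $R$.
The use of connected sets to shorten a union bound appears in Bilu and
Linial \cite{bl}. Distances refer to $\Gamma$, and $\Gamma[j]$ is the
closed neighborhood of $j$. Let $r=\lceil\ln^3\Delta\rceil$. Call a
non-empty set $X$ {\em linked} if it becomes connected when its points at
distance at most $2r+5$ are joined. Let $R_X$ be the set of vertices
within distance $r+2$ of $X$, and let
$$Z_X=\max\Big\{\ip{v}{Bv}\colon\|v\|=1,\ \supp v\subseteq R_X,\
\max_j\sum_{i\in\Gamma[j]}v_i^2\leq\frac{2}{|X|}\Big\}.$$
We disregard the sets $X$ for which there is no such $v$.

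\begin{lemma}\label{l:local}
Fix $\epsilon,K>0$ and $\eta$. Assume \eqref{eq:eta} and
$\|B\|\leq K\sqrt\Delta$, with $\Delta$ sufficiently large. Then
$\lambda_n(B)\leq Z_X+\epsilon\sqrt\Delta$ for some linked set $X$.
\end{lemma}
{\bf Proof:} Deleting coordinates that carry a fraction $y\leq1/2$ of the
squared norm changes the Rayleigh quotient $\ip{v}{Bv}/\|v\|^2$ by
$O(\sqrt{y\Delta})$.

Start with a unit eigenvector $v$ for $\lambda_n(B)$, and let $J$ be a
large constant. Sort the non-zero coordinates by
$\lfloor\log_\Delta|v_i|\rfloor$, and delete a residue class modulo $J$
of squared norm at most $1/J$. The rest splits into pieces, one between
each two consecutive deleted values. If $i$ and $j$ lie in different
pieces, then $|v_iv_j|\leq(v_i^2+v_j^2)/\Delta$. So all such pairs
contribute at most $2/\eta$ to the quadratic form. Keep the piece with
the largest Rayleigh quotient. The loss so far is
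$O(\sqrt{\Delta/J}+1)$, and the non-zero $|v_i|$ are now within a factor
$\Delta^J$ of each other.

Next let $\theta=\max_j\sum_{i\in\Gamma[j]}v_i^2$, and let $Y$ be the set
of those $j$ for which this sum exceeds $\theta/2$. For some
$d\in\{2,\ldots,r+1\}$, the vertices at distance exactly $d$ from $Y$
carry at most a fraction $1/r$ of the squared norm. Delete them. No edge
of $\Gamma$ joins the remaining inner and outer parts, so we may keep
one of them without decreasing the Rayleigh quotient. If we keep the
outer part, then $\theta$ is at least halved, and we repeat. We do not
renormalize, so $\theta$ stays above the smallest non-zero $v_i^2$. Hence
we keep an inner part after $O(\ln\Delta)$ rounds. The loss in these
rounds is $O(\sqrt{\Delta/r}\,\ln\Delta)=o(\sqrt\Delta)$.

In the last round, let $X'$ be a maximal subset of $Y$ whose closed
neighborhoods are pairwise disjoint. The inner part is supported on
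$R_{X'}$. Split $X'$ into maximal linked sets $X$. The corresponding sets
$R_X$ are disjoint, and no edge joins two of them. Keep the restriction
to the set $R_X$ with the largest Rayleigh quotient. Its squared norm is
at least $|X|\theta/2$, while every closed neighborhood carries at most
$\theta$. After normalization, it is one of the vectors in the
definition of $Z_X$. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:1}:} The first inequality is Weyl's.
Removing loops changes $\|A-\bar A\|$ by at most $1$, so we assume that
there are none. It suffices to prove, for fixed $t,\epsilon>0$, that
\begin{equation}\label{eq:fixed}
\ln n\leq t\Delta\quad\mbox{implies}\quad
\|A-\bar A\|\leq(\Phi(t)+\epsilon)\sqrt\Delta\quad\mbox{almost surely.}
\end{equation}
Indeed, we may pass to a subsequence on which $\ln n/\Delta$ has a limit
in $[0,\infty]$. If the limit is finite, apply \eqref{eq:fixed} with a
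slightly larger $t$. If it is infinite, apply \eqref{eq:fixed} with a
large $t$ and with the degree bound $\ln n/t$ in place of $\Delta$, and
use $\Phi(t)/\sqrt t\to1$.

First assume \eqref{eq:eta}. By Theorem \ref{thm:bvh}, there is $K=K(t)$
such that almost surely $\|B\|\leq K\sqrt\Delta$. Choose $t'>t$ with
$\Phi(t')\leq\Phi(t)+\epsilon$. A graph on $n$ vertices with maximum
degree at most $D\geq1$ has at most $n(eD)^x$ connected sets of size $x$.
Since $(\Delta/\eta+1)^{2r+5}=e^{o(Q)}$, there are at most
$e^{t\Delta+Qx}$ linked sets of size $x$. For each of them, Theorem
\ref{thm:3} applies to $R_X$ with $m=\max\{1,x/2\}$. It gives
\begin{equation}\label{eq:small}
\Pr\Big(Z_X>(\Phi(t)+2\epsilon)\sqrt\Delta,\ \|B\|\leq K\sqrt\Delta\Big)
\leq e^{-t'\Delta}.
\end{equation}
In particular, the median of $Z_X$ is at most
$(\Phi(t)+2\epsilon)\sqrt\Delta$. The vectors in the definition of $Z_X$
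satisfy $\sum_{ij\in E(\Gamma)}(2v_iv_j)^2\leq4/x$. So $Z_X$ is a convex
$(2/\sqrt x)$-Lipschitz function of the edge indicators. By Theorem
\ref{thm:tal},
\begin{equation}\label{eq:big}
\Pr\Big(Z_X>(\Phi(t)+3\epsilon)\sqrt\Delta\Big)\leq4e^{-\epsilon^2\Delta x/16}.
\end{equation}
Use \eqref{eq:small} for $x\leq32(t+1)/\epsilon^2$, and \eqref{eq:big} for
larger $x$. The sum over all linked sets is $o(1)$. By Lemma
\ref{l:local}, almost surely
$\lambda_n(B)\leq(\Phi(t)+4\epsilon)\sqrt\Delta$. The same argument
applies to $-B$. As $\epsilon$ is arbitrary, \eqref{eq:fixed} holds under
\eqref{eq:eta}.

For general $p_{ij}$ we expose the graph in two rounds; a similar device
is used in \cite{ty}. Let $\epsilon\leq1$, and let $\eta$ be a small
constant. If $p_{ij}\geq\eta$, put $p'_{ij}=p_{ij}$. Otherwise,
independently for each pair, put $p'_{ij}=\eta$ with probability
$p_{ij}/\eta$, and $p'_{ij}=0$ with the remaining probability. Given
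$P'=(p'_{ij})$, choose the edges independently with probabilities
$p'_{ij}$. The resulting graph has the law of $G$.

The entries of $P'-\bar A$ are centered, bounded by $\eta$, and have
variance at most $\eta p_{ij}$. By Theorem \ref{thm:bvh}, almost surely
$$\|P'-\bar A\|\leq4\sqrt{\eta\Delta}+\eta\sqrt{(t+1)\Delta/c}.$$
By Bernstein's inequality, some row sum of $P'$ exceeds
$(1+\epsilon)\Delta$ with probability at most
$ne^{-\epsilon^2\Delta/(3\eta)}$. Choose $\eta$ so that the first bound is
at most $\epsilon\sqrt\Delta$ and the second is $o(1)$. Conditionally on
a typical $P'$, assumption \eqref{eq:eta} holds with $(1+\epsilon)\Delta$
in place of $\Delta$. The estimates in that case are uniform in the edge
probabilities. Hence almost surely
$$\|A-\bar A\|\leq\|A-P'\|+\|P'-\bar A\|
\leq(\Phi(t)+\epsilon)\sqrt{(1+\epsilon)\Delta}+\epsilon\sqrt\Delta.$$
This gives \eqref{eq:fixed}, and Theorem \ref{thm:1} follows.
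\hfill$\square$

\section{Proof of Theorem \ref{thm:2}}
We need a lower bound on the probability that a dense block has an
outlier. For centered Wigner matrices, such bounds come from the tilting
method of Guionnet and Husson \cite{gh}; see also \cite{agh,cdg}. We give
a version of their argument for the uncentered adjacency matrix. It uses
the following special case of a theorem of Pizzo, Renfrew and Soshnikov.

\begin{theorem}[{\cite[Theorem 1.1]{prs}}]\label{thm:prs}
Let $\sqrt N\,Y$ be a symmetric $N\times N$ matrix with zero diagonal,
whose entries above the diagonal are independent copies of a fixed
bounded variable with mean $0$ and variance $1$. Let $D$ be a
deterministic symmetric matrix whose non-zero eigenvalues, counted with
multiplicity, do not depend on $N$. If the largest one is $\theta>1$,
then $\lambda_N(Y+D)\to\theta+1/\theta$ in probability.
\end{theorem}

\begin{lemma}\label{l:block}
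Fix $p\in(0,1)$ and $a,\epsilon>0$. For large $N$, the adjacency matrix
$A$ of $G(N,p)$ satisfies
$$\Pr\Big(\lambda_1(A)\leq-(2\cosh a-\epsilon)\sqrt{Np(1-p)}\Big)
\geq e^{-(\frac12\sinh2a-a+\epsilon)N}.$$
\end{lemma}
{\bf Proof:} Let $\theta=e^a$, $x=\theta+1/\theta$,
$x'=x+\epsilon/\theta$, and $Y=-(A-\bar A)/\sqrt{Np(1-p)}$. Let
$\mathcal U$ be the set of $u\in\mathbb R^N$ with
$$\big|\|u\|^2-N\big|\leq N^{2/3},\qquad\Big|\sum u_i\Big|\leq N^{2/3},
\qquad\|u\|_\infty\leq\ln N.$$
Its standard Gaussian measure $\gamma(\mathcal U)$ tends to $1$. For
$u\in\mathcal U$, let $\Pr_u$ be the law with density
$\exp(\frac\theta2\ip{u}{Yu}-\psi(u))$ with respect to $G(N,p)$, where
$\psi(u)$ is the normalizing constant. The following estimates are
uniform in $u$.

By Taylor's formula, $\psi(u)=\theta^2N/4+o(N)$. Under $\Pr_u$, the edges
are independent with probabilities $p+O(N^{-1/2}\ln^2N)$, and $Y_{ij}$
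has mean $\theta u_iu_j/N+O(N^{-3/2}\ln^4N)$ for $i\neq j$. Couple $Y$
monotonically, edge by edge, with a matrix $Y'$ of the original law. The
entries of $Y-Y'$ are $O(N^{-1/2})$ and have variance
$O(N^{-3/2}\ln^2N)$. By Theorem \ref{thm:bvh}, almost surely
$$\|Y-Y'-\theta\hat u\hat u^{\top}\|=o(1).$$
Here $\hat u$ is the normalized projection of $u$ on the orthogonal
complement of $\mathbf e=(1,\ldots,1)^{\top}/\sqrt N$.

By Theorem \ref{thm:prs}, the largest eigenvalues of both $Y$ and
$Y-\mathbf e\mathbf e^{\top}$ tend to $x$ under $\Pr_u$. So a unit top
eigenvector $y$ of the latter has $\ip{y}{\mathbf e}=o(1)$ and
$\ip{y}{Yy}=x+o(1)$. Project $y$ on $\mathbf e^\perp$, where $\bar A$ acts
as $-p$. Since $\|Y\|=O(1)$, the event in the lemma holds almost surely
under $\Pr_u$. Also, the spectral distribution of $Y$ tends to the
semicircle law $\mu_{sc}$, and
$\int\ln(x-z)\,d\mu_{sc}(z)=a+1/(2\theta^2)$. So almost surely under
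$\Pr_u$,
$$\lambda_N(Y)<x',\qquad\ln\det(x'I-Y)\geq\Big(a+\frac1{2\theta^2}\Big)N.$$
Let $\mathcal E$ be the intersection of these two events with the event
in the lemma. On $\mathcal E$, a Gaussian integration gives
\begin{align*}
\int_{\mathcal U}e^{\theta\ip{u}{Yu}/2}\,d\gamma(u)
&\leq e^{(\theta x'-1)N/2+o(N)}\det\big(\theta(x'I-Y)\big)^{-1/2}\\
&\leq\exp\Big(\Big(\frac{\theta^2+\epsilon}{2}-a-\frac1{4\theta^2}+o(1)\Big)N\Big).
\end{align*}
Therefore
$$\frac12\leq\int_{\mathcal U}{\Pr}_u(\mathcal E)\,d\gamma(u)
\leq\Pr(\mathcal E)\exp\Big(\Big(\frac{\theta^2-\theta^{-2}}{4}-a
+\frac\epsilon2+o(1)\Big)N\Big),$$
which proves the lemma. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:2}:} Take $\lfloor n/N\rfloor$ disjoint
independent copies of $G(N,p)$, where $Np\leq\Delta$, and leave the other
vertices isolated. Then $\lambda_1(\bar A)\geq-1$, so we need one block
with a sufficiently negative eigenvalue. It is enough to achieve an
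arbitrarily small fixed relative error. Passing to subsequences, we may
assume that $\ln n/\Delta\to t\in[0,\infty]$. Let $\epsilon>0$ be small.

Suppose $0<t<\infty$. Let $a=a_t$, $p=(t-a+4\epsilon)/(2t)$ and
$N=\lfloor\Delta/p\rfloor$. Then $\frac12\sinh2a-a+\epsilon=tp-\epsilon$.
So the event in Lemma \ref{l:block} has probability at least
$e^{-(t-\epsilon)\Delta}$. There are $e^{(t+o(1))\Delta}$ blocks, and
almost surely the event occurs in one of them. This gives
$$\lambda_1(A)\leq-(2\cosh a-\epsilon-o(1))\sqrt{(1-p)\Delta}.$$
By \eqref{eq:Phi2}, $(2\cosh a-\epsilon)\sqrt{1-p}$ tends to $\Phi(t)$ as
$\epsilon\to0$.

Suppose $t=0$. Let $p=\epsilon$ and $N=\lfloor\Delta/p\rfloor$. Then
$N\leq n$, as $\Delta\ll n$. By the semicircle law, almost surely
$\lambda_1(A)\leq-(2-o(1))\sqrt{(1-\epsilon)\Delta}$.

Suppose $t=\infty$, so that the target is $(1-o(1))\sqrt{\ln n}$. Let
$p=1/2$, $N=2\lfloor\Delta\rfloor$ and $\lambda=(1-\epsilon)\sqrt{\ln n}$.
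Then $1\ll\lambda\ll N\ll\ln n$. Split a block into two equal halves, and
let $v$ equal $N^{-1/2}$ on one half and $-N^{-1/2}$ on the other. Then
$$\ip{v}{Av}=\frac2N(Z-\E Z)-\frac12,$$
where $Z$ counts the edges inside the halves and the non-edges between
them. The variable $Z$ is binomial with parameters $\binom N2$ and $1/2$.
By the moderate deviation estimate for the binomial distribution,
$$\Pr(Z-\E Z\leq-\lambda N/2)=e^{-(1+o(1))\lambda^2}=n^{-(1-\epsilon)^2+o(1)}.$$
There are $n^{1-o(1)}$ blocks, so almost surely
$\lambda_1(A)\leq-\lambda$. This proves Theorem \ref{thm:2}.
\hfill$\square$

\begin{thebibliography}{99}
\bibitem{adk} J. Alt, R. Ducatez and A. Knowles, Extremal eigenvalues of
critical Erd\H{o}s--R\'enyi graphs, {\it Ann. Probab.} {\bf 49} (2021).

\bibitem{agh} F. Augeri, A. Guionnet and J. Husson, Large deviations for
the largest eigenvalue of sub-Gaussian matrices, arXiv:1911.10591.

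\bibitem{bvh} A. S. Bandeira and R. van Handel, Sharp nonasymptotic
bounds on the norm of random matrices with independent entries,
{\it Ann. Probab.} {\bf 44} (2016).

\bibitem{bbk} F. Benaych-Georges, C. Bordenave and A. Knowles, Spectral
radii of sparse random matrices, {\it Ann. Inst. Henri Poincar\'e Probab.
Stat.} {\bf 56} (2020).

\bibitem{bl} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal
spectral gap, {\it Combinatorica} {\bf 26} (2006).

\bibitem{brvh} T. Brailovskaya and R. van Handel, Extremal random
matrices with independent entries and matrix superconcentration
inequalities, arXiv:2401.06284.

\bibitem{chat} S. Chatterjee, A generalization of the Lindeberg
principle, {\it Ann. Probab.} {\bf 34} (2006).

\bibitem{cr} F. Chung and M. Radcliffe, On the spectra of general random
graphs, {\it Electron. J. Combin.} {\bf 18} (2011).

\bibitem{cdg} N. A. Cook, R. Ducatez and A. Guionnet, Full large
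deviation principles for the largest eigenvalue of sub-Gaussian Wigner
matrices, arXiv:2302.14823.

\bibitem{dgh} R. Ducatez, A. Guionnet and J. Husson, Large deviation
principle for the largest eigenvalue of random matrices with a variance
profile, arXiv:2403.05413.

\bibitem{fk} Z. F\"uredi and J. Koml\'os, The eigenvalues of random
symmetric matrices, {\it Combinatorica} {\bf 1} (1981).

\bibitem{gh} A. Guionnet and J. Husson, Large deviations for the largest
eigenvalue of Rademacher matrices, {\it Ann. Probab.} {\bf 48} (2020).

\bibitem{lvy} R. Lata{\l}a, R. van Handel and P. Youssef, The
dimension-free structure of nonhomogeneous random matrices,
{\it Invent. Math.} {\bf 214} (2018).

\bibitem{lp} L. Lu and X. Peng, Spectra of edge-independent random
graphs, {\it Electron. J. Combin.} {\bf 20} (2013).

\bibitem{oli} R. I. Oliveira, Concentration of the adjacency matrix and
of the Laplacian in random graphs with independent edges,
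arXiv:0911.0600.

\bibitem{pis} G. Pisier, Remarques sur un r\'esultat non publi\'e de
B. Maurey, {\it S\'eminaire d'Analyse Fonctionnelle}, \'Ecole
Polytechnique, 1980--1981.

\bibitem{prs} A. Pizzo, D. Renfrew and A. Soshnikov, On finite rank
deformations of Wigner matrices, {\it Ann. Inst. Henri Poincar\'e Probab.
Stat.} {\bf 49} (2013); arXiv:1103.3731.

\bibitem{tal} M. Talagrand, Concentration of measure and isoperimetric
inequalities in product spaces, {\it Publ. Math. IH\'ES} {\bf 81} (1995).

\bibitem{ty} K. Tikhomirov and P. Youssef, Outliers in spectrum of sparse
Wigner matrices, {\it Random Structures Algorithms} {\bf 58} (2021).

\bibitem{vh} R. van Handel, On the spectral norm of Gaussian random
matrices, {\it Trans. Amer. Math. Soc.} {\bf 369} (2017).

\bibitem{vu} V. H. Vu, Spectral norm of random matrices,
{\it Combinatorica} {\bf 27} (2007).
\end{thebibliography}

\end{document}
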